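\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{titlesec}
\titleformat{\section}{\centering\large\sc}{\thesection.}{0.7em}{}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hypothesis}[thm]{Hypothesis}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\O{\mathcal O}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\T{\mathcal T}
\def\fS{\mathfrak S}
\def\fp{\mathfrak p}
\def\fg{\mathfrak g}
\def\Q{\mathbf Q}
\def\F{\mathbf F}
\def\bM{\overline M}
\def\bP{\overline P}
\def\End{\mathcal{E}nd}
\def\Hom{\mathcal{H}om}
\def\pr{\mathrm{pr}}
\def\U{\mathrm{Unif}}

\begin{document}
\title{\large\bf $\pi$-DIVISIBLE MODULES ON CURVES AND\\ RAMIFIED $p$-ADIC UNIFORMIZATION}
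\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E/\Q_p$ be a finite extension with residue field $\F_q$ and ramification index $e$. A curve of genus $g\geq 2$ in characteristic $p$ is $E$-uniformizable if it carries an everywhere versal $\pi$-divisible $\O_E$-module of height two. It then has a canonical lift with an $E$-crystalline analogue of the Fuchsian local system. Mochizuki showed that the general curve is $\Q_p$-uniformizable. We show that for every ramified $E$ the uniformizable curves have dimension at most $3g-4$ in moduli. For $e\geq 6g-4$ they form a constructible set which depends only on $q$, namely the set of curves uniformized by local shtukas over $\F_q((\pi))$. For $q=3$, $e\geq 3$ and $g\not\equiv 1\bmod 3$, the general non-ordinary curve is uniformizable, so the bound is attained. The main tool transfers $\pi$-divisible modules of any height on a complete curve between highly ramified local fields of either characteristic.
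\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $E$ be a finite extension of $\Q_p$ with uniformizer $\pi$, residue field $\F_q$ and ramification index $e$, and let $k\supseteq\F_q$ be an algebraically closed field. Over the ring of integers of a $p$-adic field, integral $p$-adic Hodge theory relative to $E$ is well understood. Kisin and Ren \cite{KR} introduced $E$-crystalline representations. Pham \cite{Ph} identified their lattices with prismatic $F$-crystals, and deduced that $\pi$-divisible $\O_E$-modules are classified by minuscule Breuil--Kisin modules. In these statements $E$ behaves just like $\Q_p$. We study families over a complete curve, where the ramification of $E$ changes the answer.

Recall that a $\pi$-divisible $\O_E$-module on an $\O_E$-scheme is a $p$-divisible group $G$ with an action of $\O_E$ which induces the scalar action on $\omega_G$. Its height is that of the $p$-divisible group divided by $[E:\Q_p]$. A \emph{curve} will be smooth, projective and connected over $k$. If $G$ has height $2$ and dimension $1$ on a curve $X$, then the part $\mathcal H$ of the Dieudonn\'e module $\mathbb D(G)_X$ on which $\O_E$ acts by scalars is a rank two bundle with connection, containing $\omega_G$.

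\begin{defn}
An $E$-\emph{uniformization} of $X$ is such a $G$ whose Kodaira--Spencer map $\omega_G\to(\mathcal H/\omega_G)\otimes\Omega_X$ is an isomorphism. For $g\geq2$, we write $\U_{g,E}\subseteq M_g(k)$ for the set of curves of genus $g$ which admit one.
\end{defn}

A uniformized curve lifts canonically to characteristic zero together with $G$ (Proposition \ref{canonical}). The Tate module of the lift is a rank two local system with $E$-crystalline stalks, which plays the role of the Fuchsian representation of a Riemann surface. Good reductions of Shimura curves give examples \cite{Ca}. The starting point of $p$-adic Teichm\"uller theory is that there are many more.

\begin{thm}[Mochizuki \cite{Mo1}; see also \cite{LSYZ}]\label{mochizuki}
If $p$ is odd, then $\U_{g,\Q_p}$ contains a dense open subset of $M_g$.\footnote{Mochizuki works with projective bundles. One passes to rank two after a twist by a line bundle of finite order. We do not use this theorem.}
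\end{thm}

Variants with unramified Lubin--Tate coefficients are studied in \cite{Mo2}. We know of no earlier description of $\U_{g,E}$ for ramified $E$, which is the case we treat.

\begin{hypothesis}\label{hyp}
From now on $e\geq2$. We also allow $E=\F_q((\pi))$. In that case we put $e=\infty$, and replace $\pi$-divisible modules by minuscule local shtukas (Definition \ref{def BK}).
\end{hypothesis}

\begin{thm}[Theorems \ref{special}, \ref{independence}, \ref{three}]\label{main}
Let $g\geq2$.
\begin{itemize}
\item[\emph{(1)}] There is a closed subset $Z_{g,q}\subseteq M_g$ of dimension at most $3g-4$, depending only on $g$ and $q$, which contains $\U_{g,E}$. If $X\notin Z_{g,q}$ and $e<\infty$, then every $\pi$-divisible $\O_E$-module of height two on $X$ has constant Newton polygon.
\item[\emph{(2)}] If $e\geq 6g-4$, then $\U_{g,E}=\U_{g,\F_q((\pi))}$, and this set is constructible.
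\item[\emph{(3)}] Assume $q=3$, $e\geq3$ and $g\not\equiv1\bmod 3$. Then $\U_{g,E}$ contains a dense open subset of the locus of curves of $3$-rank $g-1$. In particular its closure has dimension exactly $3g-4$.
\end{itemize}
\end{thm}

Thus Theorem \ref{mochizuki} fails for every ramified $E$. On the other hand, one curve can be uniformized over fields of unbounded ramification. This happens for every genus two curve of $3$-rank one when $q=3$, and for Drinfeld--Stuhler modular curves when $q$ is arbitrary (Example \ref{LRS}). We prove that the bound in (1) is attained only in the cases listed in (3). For other odd $q$ we give a sufficient criterion for uniformizability (Proposition \ref{criterion}), but we do not determine $\dim\U_{g,E}$.

Part (2) is a case of a result which holds in all heights and dimensions. A $\pi$-divisible module has truncations of level $n<e$, which live in a category independent of $E$. Its truncation of level one determines its Hodge bundle, its Kodaira--Spencer map, its Hasse invariant, and an integer $\delta\geq0$ which we call its \emph{defect} (\textsection\ref{truncations}).

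\begin{thm}[Theorem \ref{transfer}]\label{transfer intro}
Let $E,E'$ be local fields of either characteristic, with residue field $\F_q$ and ramification indices $e,e'$. Let $G$ be a $\pi$-divisible $\O_E$-module of defect $\delta$ on a curve $X$. If $2\delta<N<\min(e,e')$, then there is a $\pi'$-divisible $\O_{E'}$-module on $X$ with the same truncation of level $N-\delta$.
\end{thm}

The principle that close local fields have the same truncated objects goes back to Deligne \cite{De}; see \cite{LH,BI} for geometric forms of it, and \cite{Fa,HS} for strict modules and local shtukas. The content of Theorem \ref{transfer intro} is the passage back to infinite level, which is obstructed on a complete curve.

\subsection{Sketch of the proof of Theorem \ref{main}}
A truncation of level one consists of two extensions
\[
0\to\A\to\bM\to\B\to0,\qquad 0\to\B\to F^*\bM\to\A\to0,
\]
where $F$ is the $q$-Frobenius. In height two, the second sequence imposes $h^1(\A\otimes\B^{-1})$ conditions on a first order deformation of $X$. The first sequence contributes one parameter fewer, because its class matters only up to a scalar. This gives (1).

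The same class prevents the deformation problem from being ordinary in Mochizuki's sense (Lemma \ref{xi}), so we cannot lift one power of $\pi$ at a time. Instead we show that, at every level, the obstruction group is a connected algebraic group of dimension at most $\delta$. It is therefore killed by $\pi^\delta$, and Newton's method proves Theorem \ref{transfer intro} and (2). When $\delta=1$, it remains to solve the equations modulo $\pi^3$. We do this in equal characteristic by changing the variable $\pi$, and obtain (3).

Section \ref{sec BK} translates $\pi$-divisible modules into linear algebra. Section \ref{sec transfer} proves Theorem \ref{transfer intro}. Section \ref{sec unif} constructs canonical lifts and proves parts (1) and (2) of Theorem \ref{main}, and Section \ref{sec existence} proves part (3). The appendix contains a dimension estimate for stacks.

\section{Breuil--Kisin modules on a curve}\label{sec BK}
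\subsection{Definitions}
Fix a curve $X$, write $q=p^f$, and let $F$ be the absolute $q$-Frobenius. If $e=\infty$, put $\fS:=\O_X[[\pi]]$, and let $\sigma$ act as $F$ on $\O_X$ and fix $\pi$. If $e<\infty$, choose a smooth formal lift $\widetilde X$ over $W(k)$ and put
\[
\fS:=\O_{\widetilde X}\otimes_{W(\F_q)}\O_E.
\]
A \emph{chart} is an affine open $U\subseteq X$ with an \'etale coordinate $t$, chosen on $\widetilde X|_U$ if $e<\infty$. In the latter case it defines a Frobenius lift $\sigma_0$ with $\sigma_0(t)=t^p$, and we put $\sigma:=\sigma_0^f\otimes1$ and $\partial:=d/dt$. For finite $n\leq e$ we have
\begin{equation}\label{close}
\fS/\pi^n=\O_X[\pi]/\pi^n,\qquad \sigma=F\otimes1\ \text{ on }\fS/\pi^n.
\end{equation}

A \emph{chain} of type $(h,d)$ over $\fS$ or $\O_X[\pi]/\pi^n$ consists of locally free modules $M,P$ of rank $h$ and maps $i:P\to M$, $j:M\to P$ which locally, in suitable bases, have matrices
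\[
\mu=\mathrm{diag}(\pi 1_d,1_{h-d}),\qquad \mu'=\mathrm{diag}(1_d,\pi1_{h-d}).
\]
We call such bases \emph{standard}. The quotients $\A:=P/jM$ and $\B:=M/iP$ are vector bundles on $X$. Standard bases exist over every affine open on which $\A$ and $\B$ are free: if $(m_a)$ and $(p_b)$ lift bases of $\B$ and $\A$, take $(m_a,ip_b)$ and $(jm_a,p_b)$. In standard bases, the endomorphisms of a chain are the pairs $x=(x_M,x_P)$ of block matrices
\begin{equation}\label{blocks}
x_M=\begin{pmatrix}x_1&\pi x_2\\x_3&x_4\end{pmatrix},\qquad
x_P=\begin{pmatrix}x_1&x_2\\\pi x_3&x_4\end{pmatrix}.
\end{equation}
Over $\fS$ we regard a chain as a pair of inclusions $\pi M\subseteq P\subseteq M$.

A Breuil--Kisin module on a chart $U$ is a chain over $\fS|_U$ with an isomorphism $\varphi:\sigma^*M\simeq P$. The usual contraction argument supplies a connection.

\begin{lem}\label{connection}
Assume $e<\infty$. There is a unique $\O_E$-linear connection $\nabla$ on $P$ whose extension to $M[1/\pi]$ makes $\varphi$ horizontal. Modulo $\pi$ it is the canonical connection on $F^*(M/\pi)$, so it is topologically quasi-nilpotent. Its reduction modulo $\pi^m$ depends only on $\varphi$ modulo $\pi^m$, and all morphisms of Breuil--Kisin modules are horizontal.
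\end{lem}
\begin{proof}
We may work in standard bases. Let $Y\in\mathrm{GL}_h(\fS(U))$ be the matrix of $\varphi$, and write $\nabla_\partial=\partial+\Theta$ on $P$. Horizontality means
\[
\Theta=-\partial(Y)Y^{-1}+qt^{q-1}\,Y\mu\,\sigma(\Theta)\,\mu^{-1}Y^{-1}.
\]
As $\pi$ divides $q/\pi$, the right side is a contraction in $\Theta\in M_h(\fS(U))$. This gives existence, uniqueness and the dependence on $\varphi$. Modulo $\pi$ the columns of $Y$ are horizontal. Finally, if $u$ is a morphism, then
\[
\nabla_\partial(u)=qt^{q-1}\varphi'\,\sigma^*(\nabla_\partial(u))\,\varphi^{-1}.
\]
Hence $\nabla_\partial(u)$ is divisible by every power of $q/\pi$, and vanishes.
\end{proof}

Let $\sigma'$ come from a second coordinate on $U$. Taylor's formula gives a horizontal isomorphism $\epsilon:\sigma'^*M[1/\pi]\to\sigma^*M[1/\pi]$,
\[
\epsilon(\sigma'^*m)=\sum_{n\geq0}\frac{(\sigma'(t)-\sigma(t))^n}{n!}\,\sigma^*(\nabla_\partial^n m).
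\]
For $n\geq1$ the coefficient is divisible by $p$, while $\nabla^n_\partial M\subseteq\pi^{-1}P\subseteq\pi^{-1}M$. So $\epsilon$ identifies $\sigma'^*M$ with $\sigma^*M$. By Lemma \ref{connection}, its matrix $\epsilon(Y)$ satisfies
\begin{equation}\label{eps}
\begin{gathered}
\epsilon(Y)\equiv1\bmod\pi^{e-1},\\
Y\equiv Y'\bmod\pi^m\ \Longrightarrow\ \epsilon(Y)\equiv\epsilon(Y')\bmod\pi^{m+e-1}.
\end{gathered}
\end{equation}
The map $\varphi\epsilon$ is a Breuil--Kisin structure for the second coordinate, with the same connection. Since Taylor isomorphisms are transitive, the category does not depend on the coordinate. For $e=\infty$ we put $\epsilon=1$.

\begin{defn}\label{def BK}
A \emph{Breuil--Kisin module} on $X$ over $E$ is a chain over $\fS$ with a Breuil--Kisin structure on each chart, compatible with restriction and with the maps $\epsilon$. For $e=\infty$ this is a minuscule local shtuka on $X$.
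\end{defn}

It suffices to give compatible structures on the charts of one cover.

\subsection{Relation with $\pi$-divisible $\O_E$-modules}
\begin{prop}\label{dieudonne}
Assume $e<\infty$. The category of $\pi$-divisible $\O_E$-modules of height $h$ and dimension $d$ on $X$ is anti-equivalent to that of Breuil--Kisin modules of type $(h,d)$. The part $\mathcal H$ of $\mathbb D(G)_X$ on which $\O_E$ acts by scalars is identified with $P/\pi P$ as a bundle with connection, and $\omega_G$ with $\pi M/\pi P$.
\end{prop}
\begin{proof}
By de Jong \cite[Main Theorem 1]{dJ}, the Dieudonn\'e functor is an anti-equivalence on smooth $k$-schemes. On a chart, a Dieudonn\'e crystal is a vector bundle $D$ on $\widetilde X|_U$ with a topologically quasi-nilpotent connection and a horizontal map $\phi:\sigma_0^*D\to D$ whose image contains $pD$. The kernel of $\phi$ modulo $p$ is $\sigma_0^*\omega_G$. So if $D^1\subseteq D$ is the preimage of $\omega_G$, then $\phi$ induces $\sigma_0^*(p^{-1}D^1)\simeq D$.

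Given $G$, write $D=\bigoplus_{a\in\mathbf Z/f}D_a$, where $W(\F_q)$ acts on $D_a$ through $\sigma_0^a$. The module $P:=D_0$ is maximal Cohen--Macaulay over the regular ring $\fS(U)$, hence locally free. The condition on $\omega_G$ says that it lies in $\mathcal H=(P/pP)[\pi]\simeq P/\pi P$. Therefore
\[
p^{-1}D^1=M\oplus\bigoplus_{a\neq0}D_a
\]
for a chain $\pi M\subseteq P\subseteq M$ with $pM/pP=\omega_G$. The map $\phi$ gives isomorphisms $\sigma_0^*M\simeq D_1$ and $\sigma_0^*D_a\simeq D_{a+1}$ for $0<a<f$. Their composite is a horizontal isomorphism $\varphi:\sigma^*M\simeq P$. The chain is globally defined, and the maps $\varphi$ are compatible with $\epsilon$ because they come from a map of crystals.

It is enough to construct an inverse on each chart. Given $(M,P,\varphi)$, put $D:=\bigoplus_{a=1}^f(\sigma_0^a)^*M$. As $\pi\nabla$ preserves $M$ and $p$ divides $d\sigma_0$, the pulled back connection preserves $D$, and it is the canonical connection modulo $\pi$. Define $\phi$ to be the identity on the first $f-1$ summands and $\sigma_0^*(i\varphi)$ on the last. This is a Dieudonn\'e crystal with $\O_E$-action. The kernel of $\phi$ modulo $p$ is $\sigma_0^*(pM/pP)$, so the associated group has $\omega_G=pM/pP$, on which $\O_E$ acts by scalars. By Lemma \ref{connection} the two constructions are mutually inverse functors.
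\end{proof}

\subsection{Truncations}\label{truncations}
\begin{defn}
A \emph{datum of level $n\geq 1$} on $X$ is a chain over $\O_X[\pi]/\pi^n$ with an isomorphism $\varphi:F^*M\simeq P$.
\end{defn}

This notion depends only on $q$. By \eqref{close} and \eqref{eps}, a Breuil--Kisin module reduces to a datum of level $n$ for each $n<e$, which we call its \emph{truncation}. For $e=1$ there would be no such truncation, and this accounts for the difference between Theorems \ref{mochizuki} and \ref{main}.

Write $\bM$ and $\bP=F^*\bM$ for the reductions of a datum modulo $\pi$. A datum of level one is the same as a pair of exact sequences of vector bundles
\begin{equation}\label{level one}
0\to\A\to\bM\to\B\to0,\qquad 0\to\B\to F^*\bM\to\A\to0.
\end{equation}
Put $\T:=\Hom(\B,\A)$. The canonical connection on $F^*\bM$ gives a \emph{Kodaira--Spencer map} $\kappa:T_X\to\T$. The two filtrations on $F^*\bM$ give \emph{Hasse maps} $h_\A:F^*\A\to\A$ and $h_\B:\B\to F^*\B$, and hence a $q$-linear map
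\[
\Phi:\T\to\T,\qquad \Phi(x)=h_\A\circ F^*x\circ h_\B.
\]

\begin{defn}
The \emph{defect} $\delta$ of a datum is the dimension of the largest subspace of $H^1(X,\T)$ on which $\Phi$ is nilpotent. A datum is \emph{uniformizing} if it has type $(2,1)$ and $\kappa$ is an isomorphism.
\end{defn}

By Proposition \ref{dieudonne}, an $E$-uniformization is a Breuil--Kisin module whose truncation of level one is uniformizing. For $e=\infty$ we take this as the definition.

\section{Change of the coefficient field}\label{sec transfer}
\subsection{The obstruction group}
Fix a datum of level $n$. Let $\fp$ be the sheaf of endomorphisms of its chain, and let $\fg:=\End(P)$. Define $\iota,\psi:\fp\to\fg$ by
\[
\iota(x)=x_P,\qquad\psi(x)=\varphi\circ F^*x_M\circ\varphi^{-1}.
\]
The first map is linear, the second is $q$-linear, and both commute with $\pi$. For $y\in\fg$ let $\pr(y)\in\T$ be the composite $\B\to\bP\xrightarrow{y}\bP\to\A$. By \eqref{blocks} the sequence $\fp\xrightarrow{\iota}\fg\xrightarrow{\pr}\T\to0$ is exact. It remains exact after applying $H^1(X,-)$, as $X$ is a curve.

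\begin{prop}\label{exponent}
The image of $\iota-\psi:H^1(\fp)\to H^1(\fg)$ is a closed subgroup of codimension at most $\delta$. It contains $\pi^\delta H^1(\fg)$.
\end{prop}
\begin{proof}
Define $\nu:\fg\to\fp$ by $\nu(y)=(iyj,\pi y)$, and put $\Psi:=\psi\nu$. Then $(\iota-\psi)\nu=\pi-\Psi$. Modulo $\pi$, the map $iyj$ is the composite $\bM\to\B\xrightarrow{\pr(y)}\A\to\bM$. It follows that $\pr\circ\Psi=\Phi\circ\pr$.

Let $H:=H^1(\fg)$, and let $H':=\Psi^m(H)$ for $m\gg0$. This is a $k$-subspace, stable under $\pi$, on which $\Psi$ is bijective. As $\pi$ is nilpotent and commutes with $\Psi$, the map $\pi-\Psi$ is also bijective on $H'$. Hence $H'$ lies in the image of $\iota-\psi$.

The subspace $\pr(H')=\Phi^m(H^1(\T))$ has codimension $\delta$. Thus the linear map $\iota:H^1(\fp)\to H/H'$ has cokernel of dimension $\delta$. Now $\iota-\psi:H^1(\fp)\to H/H'$ is a homomorphism of vector groups with differential $\iota$. Its kernel has dimension at most that of the kernel of its differential, so its image is a closed subgroup of codimension at most $\delta$.

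The cokernel $Q$ is therefore a connected algebraic group of dimension at most $\delta$, on which $\pi$ acts nilpotently. The subgroups $\pi^mQ$ are closed and connected, and they decrease strictly until they vanish. Their dimensions drop at each step, so $\pi^\delta Q=0$.
\end{proof}

\subsection{Approximate solutions}
Given a datum, we can cover $X$ by two charts $U_1,U_2$ on which $\A$ and $\B$ are free. Indeed, choose $U_1$ freely and take for $U_2$ a small neighbourhood of the finitely many remaining points. Write $U_{12}=U_1\cap U_2$, and let $\sigma_1,\sigma_2$ be the Frobenius lifts.

A \emph{triple} $(Y_1,Y_2,\gamma)$ consists of $Y_a\in\mathrm{GL}_h(\fS(U_a))$ and an invertible pair $\gamma=(\gamma_M,\gamma_P)$ of the form \eqref{blocks} over $\fS(U_{12})$. We use $\gamma$ to pass from coordinates on $U_1$ to coordinates on $U_2$, and $Y_a$ as the matrix of $\varphi$ on $U_a$. The triple defines a Breuil--Kisin module on $X$ exactly when its \emph{error}
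\begin{equation}\label{error}
R:=\gamma_P^{-1}\,Y_2\,\sigma_2(\gamma_M)\,\epsilon(Y_1)^{-1}\,Y_1^{-1}
\end{equation}
equals $1$. We call it a \emph{solution modulo $\pi^N$} if $R\equiv1\bmod\pi^N$. Such a solution reduces to a datum of level $n$ whenever $n\leq N$ and $n<e$. Conversely, by lifting matrix entries, any datum of level $n<e$ comes from a solution modulo $\pi^n$. We write sections of $\fp$ and $\fg$ over $U_{12}$ in the bases of $U_1$.

\begin{prop}\label{hensel}
Consider a solution modulo $\pi^N$ of defect $\delta$. If $N>2\delta$ and $e\geq\delta+2$, then there is a triple with $R=1$ congruent to it modulo $\pi^{N-\delta}$.
\end{prop}
\begin{proof}
Put $m:=N-\delta$, and make a correction
\begin{equation}\label{correction}
Y_a\mapsto(1+\pi^my_a)Y_a,\qquad\gamma\mapsto\gamma(1+\pi^mx),
\end{equation}
with $x$ of the form \eqref{blocks}. We compute the new error $R'$ modulo $\pi^{N+1}$. Quadratic terms vanish because $2m\geq N+1$. The factor $\epsilon(Y_1)$ is unchanged by \eqref{eps}, because $m+e-1\geq N+1$. The coefficient of $\pi^m$ matters only modulo $\pi^{\delta+1}$, where $R\equiv\epsilon(Y_1)\equiv1$. Hence
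\begin{equation}\label{linear}
R'\equiv R+\pi^m\big(\gamma_P^{-1}y_2\gamma_P-y_1-(\iota-\psi)(x)\big)\bmod\pi^{N+1},
\end{equation}
where $\iota$ and $\psi$ belong to the truncation of level $\delta+1$.

The terms $\gamma_P^{-1}y_2\gamma_P-y_1$ run through all \v Cech coboundaries of $\fg$. Write $R=1+\pi^Nr$. By Proposition \ref{exponent} we can make the bracket equal to $-\pi^\delta r$ modulo $\pi^{\delta+1}$. This gives a solution modulo $\pi^{N+1}$ with the same truncation of level one. We repeat the step. The triples converge $\pi$-adically, and the limit has $R=1$ by \eqref{eps}.
\end{proof}

\begin{thm}\label{transfer}
Consider a datum of level $N$ and defect $\delta$ on $X$. If $2\delta<N<e$, then its reduction to level $N-\delta$ is the truncation of a Breuil--Kisin module over $E$. In particular Theorem \ref{transfer intro} holds.
\end{thm}
\begin{proof}
Lift the datum to a solution modulo $\pi^N$. As $e\geq2\delta+2$, Proposition \ref{hensel} applies. For Theorem \ref{transfer intro}, apply this over $E'$ to the truncation of level $N$ of $G$, and use Proposition \ref{dieudonne}.
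\end{proof}

\section{Uniformizable curves}\label{sec unif}
From now on $g\geq2$, and all data have type $(2,1)$. Let $\xi\in H^1(\T)$ be the class of the first extension in \eqref{level one}, and let $\mathfrak b\subseteq\End(\bM)$ be the stabilizer of $\A$. By \eqref{level one} we have $q\deg\bM=\deg\bM$, so $\deg\A=-\deg\B$. A uniformizing datum has $\deg\B=g-1$.

\begin{lem}\label{xi}
If $\deg\B>0$, then $\xi\neq0$ and $\Phi(\xi)=0$. In particular $\delta\geq1$.
\end{lem}
\begin{proof}
If $\xi=0$, there is a surjection $\A^q\oplus\B^q\to\A$. For degree reasons it vanishes on $\B^q$ and is not surjective on $\A^q$, which is absurd. Next, $\Phi$ factors through the inclusion $\T\subseteq\mathfrak b$. Up to sign, $\xi$ is the coboundary of the section $(1,0)$ of $\mathfrak b/\T=\O_X^2$, so it dies in $H^1(\mathfrak b)$.
\end{proof}

\subsection{Canonical lifts}
For $E=\Q_p$ the following is due to Xia \cite{Xia} (cf.\ \cite{Mo1}), and the argument is the same in general.

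\begin{prop}\label{canonical}
Assume $e<\infty$, and let $G$ be an $E$-uniformization of $X$. Then $(X,G)$ lifts uniquely to a smooth projective curve with a $\pi$-divisible $\O_E$-module over $W(k)\otimes_{W(\F_q)}\O_E$.
\end{prop}
\begin{proof}
Suppose given a lift modulo $\pi^n$. Let $U\subseteq X$ be affine, and lift it smoothly one step further. The Dieudonn\'e module on this lift is locally free of rank two over $\O_E\otimes_{\mathbf Z_p}\O$, since this holds on $X$. So the part on which $\O_E$ acts by scalars is a subbundle of rank two, compatible with base change. By Grothendieck--Messing theory \cite{Me}, lifts of the $\pi$-divisible module correspond to lifts of the Hodge line inside this subbundle. They form a torsor under $H^0(U,\T)$, and have no automorphisms as lifts.

The automorphisms of the lift of $U$ form the group $H^0(U,T_X)$, which acts on this torsor through $\kappa$. Hence the local lifts of the pair are unique up to unique isomorphism, and they glue. Grothendieck's existence theorem algebraizes the limit.
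\end{proof}

The stalks of the rational Tate module of the lift are $E$-crystalline by \cite[\textsection4.6]{Ph}.

\subsection{Independence of $E$}
\begin{thm}\label{independence}
If $6g-4\leq e\leq\infty$, then $\U_{g,E}$ is the set of curves which carry a uniformizing datum of level $6g-5$. This set is constructible and depends only on $g$ and $q$.
\end{thm}
\begin{proof}
Truncation gives one inclusion. A uniformizing datum has $\delta\leq h^1(T_X)=3g-3$, so Theorem \ref{transfer} gives the other. In a uniformizing datum of fixed level, $M$ and $P$ are successive extensions of a fixed number of line bundles of degree $\pm(g-1)$. Curves with such a datum are therefore parametrized by a scheme of finite type, and Chevalley's theorem applies.
\end{proof}

\begin{example}\label{LRS}
Take a quaternion division algebra over $\F_q(T)$ which is split at $\infty$ and at $T=0$. With a sufficiently deep level structure away from $T=0$, the moduli space of the corresponding $\mathcal D$-elliptic sheaves has a smooth projective fibre of dimension one at $T=0$ \cite[\textsection\textsection4--6]{LRS}. This fibre carries a local shtuka of type $(2,1)$. The Serre--Tate theorem \cite[\textsection7]{Bo} identifies deformations of a point with deformations of its local shtuka, which says that $\kappa$ is an isomorphism. By Theorem \ref{independence}, each geometric component of genus $g\geq2$ is $E$-uniformizable for every $p$-adic field $E$ with residue field $\F_q$ and $e\geq6g-4$.
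\end{example}

\subsection{The general curve}
Let $\mathcal N$ be the stack over $k$ of tuples $(X,M,\A,\B)$ of the following kind. Here $X\to S$ is a family of curves of genus $g$, $M$ is a rank two bundle on $X$, and $\A\subseteq M$ and $\B\subseteq F^*M$ are line subbundles. We require
\[
[F^*M/\B]=[\A],\qquad[M/\A]=[\B]\qquad\text{in }\mathrm{Pic}_{X/S},
\]
and that $\deg\B>0$ and $\kappa\neq0$ on every fibre. These conditions force $0<\deg\B=-\deg\A\leq g-1$, so $\mathcal N$ is an algebraic stack of finite type. Let $Z_{g,q}$ be the closure of its image in $M_g$.

\begin{prop}\label{tangent}
We have $\dim Z_{g,q}\leq3g-4$.
\end{prop}
\begin{proof}
By Lemma \ref{stack lemma} it is enough to bound the space of first order deformations $(X',M',\A',\B')$ of a $k$-point of $\mathcal N$.

The Frobenius of $X'$ factors through $X$. Thus if $X'$ is glued by a cocycle $\theta$ of vector fields, then $F^*M'$ is glued by $\nabla_\theta$, whatever $M'$ is. The obstruction to lifting $\B$ inside this bundle is $\kappa(\theta)\in H^1(\T)$. As $\kappa$ has torsion cokernel, it is surjective on $H^1$. So the class of $X'$ lies in a subspace of $H^1(T_X)$ of dimension $3g-3-h^1(\T)$.

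Suppose now that $X'$ is the trivial deformation. Then $F^*M'$ is constant. So is $\B'$, because $\deg\T<0$ gives $H^0(\T)=0$. The conditions in $\mathrm{Pic}$ show that $\A'$ and $M'/\A'$ are constant too. Hence $M'$ is an extension with class $\xi+\varepsilon\xi'$, for some $\xi'\in H^1(\T)$. Multiplying $\A'$ by $1+c\varepsilon$ shows that $\xi'\in k\xi$ gives the trivial deformation. Since $\xi\neq0$ by Lemma \ref{xi}, these deformations form a space of dimension at most $h^1(\T)-1$. The two bounds add up to $3g-4$.
\end{proof}

\begin{thm}\label{special}
We have $\U_{g,E}\subseteq Z_{g,q}$. If $e<\infty$ and $X$ carries a $\pi$-divisible $\O_E$-module $G$ of height two with non-constant Newton polygon, then $X\in Z_{g,q}$.
\end{thm}
\begin{proof}
A uniformizing datum of level one is a point of $\mathcal N$, which proves the first claim.

For the second, $G$ has dimension one, since otherwise it is isoclinic of constant slope. The slopes of $\varphi$ at a point are $0,1$ if $h_\A$ is non-zero there, and $\frac12,\frac12$ otherwise. So $h_\A$ is a non-zero section of $\A^{1-q}$ with a zero, and $\deg\omega_G=\deg\B>0$. If $\kappa\neq0$, we obtain a point of $\mathcal N$.

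If $\kappa=0$, then by Lemma \ref{descent} below $G$ is the pullback of a $\pi$-divisible module $G_1$ on $X^{(p)}$, and $\deg\omega_G=p\deg\omega_{G_1}$. This can be repeated only finitely often. Hence some $X^{(p^n)}$ carries a datum of level one with $\deg\B>0$ and $\kappa\neq0$. The existence of such a datum depends only on the underlying scheme, and $X^{(p^n)}\simeq X$ as schemes.
\end{proof}

We used the following standard fact.

\begin{lem}\label{descent}
Let $G$ be a $p$-divisible group on $X$ such that $\omega_G\subseteq\mathbb D(G)_X$ is horizontal. Then $G$ and its endomorphisms descend along the relative Frobenius $X\to X^{(p)}$.
\end{lem}
\begin{proof}
By Grothendieck--Messing theory, the two pullbacks of $G$ to the first neighbourhood of the diagonal are isomorphic, by a unique isomorphism lifting the identity. This gives connections on the algebras $\O_{G[p^n]}$, compatible with the Hopf structures, the transition maps and all endomorphisms. Locally, their $p$-curvatures define an automorphism of $G\otimes k[\varepsilon]$ lifting the identity, and such an automorphism is trivial. We conclude by Cartier descent.
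\end{proof}

\section{Existence of uniformizations}\label{sec existence}
\subsection{Data of defect one}
By Lemma \ref{xi}, the smallest possible defect of a uniformizing datum is one. The next result is the ramified counterpart of the lifting theorem for ordinary indigenous bundles in \cite{Mo1}. Assume that $p$ is odd, write $\End^0$ for endomorphisms of trace zero, and define
\[
\rho:\End(\bM)\to\T,\qquad\rho(x)=\pr(F^*x).
\]
This map kills the scalars and restricts to $\Phi$ on $\T$.

\begin{prop}\label{criterion}
Assume $p\nmid2(g-1)$. Suppose that $X$ carries a uniformizing datum of level one and defect one for which $\rho:H^1(\End^0\bM)\to H^1(\T)$ is bijective. Then $X\in\U_{g,E}$ whenever $e\geq3$.
\end{prop}
\begin{proof}
\emph{Step 1: the obstruction group at level one.} The quotient map $\pr':\End(\bM)\to\End(\bM)/\mathfrak b=\T^\vee\simeq\Omega_X$ kills the scalars and induces a surjection $H^1(\End\bM)\to k$. Its kernel $K$ is the image of $H^1(\mathfrak b)$. By hypothesis $V:=\rho(K)$ is a hyperplane in $H^1(\T)$, and $\rho^{-1}(V)=K$.

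The image of $\Phi$ lies in $V$. As $\delta=1$, Lemma \ref{xi} shows that this image is a complement to $k\xi$. So it equals $V$, and $\xi\notin V$. Let
\[
\lambda:H^1(\fg)\xrightarrow{\ \pr\ }H^1(\T)/V\simeq k.
\]
Then $\lambda\iota=0$, and $\lambda\psi=0$ because $x_M\in\mathfrak b$ for $x\in\fp$. By the bound on the codimension in Proposition \ref{exponent}, the image of $\iota-\psi$ is exactly $\ker\lambda$.

In Steps 2 and 3 we work over $\F_q((\pi))$. For a solution modulo $\pi^n$ with error $1+\pi^nr$, formula \eqref{linear} holds with $m=N=n$. So a correction \eqref{correction} can change $r$ modulo $\pi$ by any cocycle whose class is killed by $\lambda$.

\emph{Step 2: changing the variable.} For a triple lifting the datum, write
\[
\gamma_M\equiv\gamma_M(0)(1+\pi\eta_M),\qquad\gamma_P\equiv\gamma_P(0)(1+\pi\eta_P)\mod\pi^2,
\]
and put $\eta':=Y_1\sigma(\eta_M)Y_1^{-1}\bmod\pi$. Let $x_1,\dots,x_4$ be the entries of $\gamma$ as in \eqref{blocks}, taken modulo $\pi$. Then $\pr(\eta_P)=x_4^{-1}x_3$ and $\pr'(\eta_M)=x_1^{-1}x_2$. Up to sign, these cocycles represent the first and second extensions in \eqref{level one}.

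The second extension does not split. Otherwise $\B$ would inherit a connection from $F^*\bM$, although its degree $g-1$ is prime to $p$. Hence $[\eta_M]\notin K$. As $\xi\notin V$, we get
\[
\lambda(\eta_P)\neq0,\qquad\lambda(\eta')\neq0.
\]

For $u\in k[[\pi]]^\times$, let $\tau$ be the substitution $\pi\mapsto u\pi$, and let $w=\mathrm{diag}(u,1)$. Replace the triple by
\[
\big(wY_1,\ wY_2,\ (\tau\gamma_M,\ w\,\tau(\gamma_P)\,w^{-1})\big).
\]
The last pair is again of the form \eqref{blocks}, and the new error $R'$ satisfies
\begin{equation}\label{reparam}
w^{-1}R'w=\tau(\gamma_P)^{-1}\,Y_2\,\sigma(\tau\gamma_M)\,Y_1^{-1}.
\end{equation}

\emph{Step 3: solving modulo $\pi^3$.} Start from the lift in which $Y_1,Y_2,x_1,\dots,x_4$ do not involve $\pi$, and take $u\in k^\times$. Then \eqref{reparam} gives
\[
w^{-1}R'w\equiv1+\pi(u^q\eta'-u\eta_P)\bmod\pi^2.
\]
Identify the new $\bP$ with the old one by $w$. The datum of level one then changes only by a scalar in $j$, which affects neither our hypotheses nor $\iota$, $\psi$ and $\ker\lambda$. Choose $u\neq0$ with $u^q\lambda(\eta')=u\lambda(\eta_P)$. By Step 1, a correction yields a solution modulo $\pi^2$.

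Let $1+\pi^2r$ be its error, and let $\eta_P,\eta'$ now refer to this solution. Taking $u=1+s\pi$ with $s\in k$ gives
\[
R'\equiv1+\pi^2(r+s^q\eta'-s\eta_P)\bmod\pi^3.
\]
The map $s\mapsto s^q\lambda(\eta')-s\lambda(\eta_P)$ is surjective on $k$. Using Step 1 again, we can give the error modulo $\pi^3$ \emph{any} prescribed value which is $1$ modulo $\pi^2$, without changing the triple modulo $\pi$.

\emph{Step 4: passing to $E$.} As $e\geq3$, we can read the triple modulo $\pi^3$ over $E$, by \eqref{close}. Doing so multiplies its error \eqref{error} on the right by $Y_1\epsilon(Y_1)^{-1}Y_1^{-1}$. By \eqref{eps} this factor is $1$ modulo $\pi^2$, and modulo $\pi^3$ it depends only on $Y_1$ modulo $\pi$. We prescribe its inverse in Step 3, and obtain a solution modulo $\pi^3$ over $E$. Proposition \ref{hensel} with $\delta=1$ and $N=3$ finishes the proof.
\end{proof}

\subsection{The case $q=3$}
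For $E=\Q_3$, Hoshi \cite{Ho} describes the objects of level one by Cartier eigenforms with non-zero eigenvalue. In the ramified case the eigenvalue is zero. A related contrast between logarithmic and exact forms occurs in Ihara's work on congruence relations \cite{Ih}. Note that a curve of $p$-rank $g-1$ has, up to a scalar, exactly one non-zero regular form which is locally exact.

\begin{thm}\label{three}
Let $q=3$.
\begin{itemize}
\item[\emph{(1)}] If $X\in\U_{g,E}$, then $X$ or one of its \'etale double covers is non-ordinary.
\item[\emph{(2)}] Assume $e\geq3$ and $g\not\equiv1\bmod3$. If $X$ has $3$-rank $g-1$ and its locally exact form has simple zeros, then $X\in\U_{g,E}$.
\item[\emph{(3)}] The zeros are simple on a dense open subset of the locus of curves of $3$-rank $g-1$, which has dimension $3g-4$. For $g=2$ they are always simple.
\end{itemize}
\end{thm}

\begin{lem}\label{rho}
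Let $q=3$. Let $\bM$ be a rank two bundle, and let $\B\subseteq F^*\bM$ be a line subbundle with quotient $\A$ for which $\kappa$ is an isomorphism. Then $\rho$ gives an isomorphism $\End^0\bM\simeq F_*\T$.
\end{lem}
\begin{proof}
Both sides have rank $3$ and Euler characteristic $3-3g$, so it suffices to prove injectivity. Let $b$ be a local generator of $\B$, so that $b,\nabla_\partial b$ is a basis of $F^*\bM$. If $\rho(x)=0$, the horizontal endomorphism $y=F^*x$ satisfies $yb=ab$ for some function $a$. Differentiating gives $y\nabla_\partial b=a\nabla_\partial b+\partial(a)b$. Its trace is $2a=0$, so $y=0$.
\end{proof}

\begin{lem}\label{defect three}
Let $q=3$. For a uniformizing datum put $L:=\det\bM$, so that $F^*L\simeq L$. Then $\delta$ is the dimension of the part of $H^1(X,L)$ on which Frobenius is nilpotent.
\end{lem}
\begin{proof}
Both Hasse maps have as divisor the locus $Z$ where the lines $\B$ and $F^*\A$ in $F^*\bM$ meet. It is reduced, because $F^*\A$ is horizontal and $\kappa$ is an isomorphism. We have $\A^{-2}\simeq\O(Z)$ and $L^2\simeq\O_X$, so $\T=\A^2\otimes L^{-1}\simeq L(-Z)$. The linearization $F^*\T\to\T$ of $\Phi$ has divisor $2Z$. So $\Phi$ is, up to a scalar, the restriction to $L(-Z)$ of the Frobenius of $L$. In the exact sequence
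\[
0\to H^0(L|_Z)/H^0(L)\to H^1(L(-Z))\to H^1(L)\to0,
\]
Frobenius is bijective on the first term since $Z$ is reduced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
(1) By Lemmas \ref{xi} and \ref{defect three}, Frobenius is not injective on $H^1(X,L)$. This space is $H^1(\O_X)$ if $L$ is trivial, and otherwise a summand of $H^1(\O)$ of the double cover defined by $L$.

(2) Let $\mathcal E\subseteq F_*\Omega_X$ be the bundle of locally exact forms, with local basis $dt,\ t\,dt$. Raynaud's pairing \cite{Ra}, $df\wedge df'\mapsto C(f\,df')$ with $C$ the Cartier operator, identifies $\det\mathcal E$ with $\Omega_X$. The evaluation map $F^*\mathcal E\to\Omega_X$ is surjective. Its kernel is generated by $1\otimes t\,dt-t\otimes dt$, whose derivative is $-1\otimes dt$. So the Kodaira--Spencer map of the kernel is an isomorphism, and the kernel is $\Omega_X^{\otimes2}$. Choose a line bundle $\vartheta$ with $\vartheta^2\simeq\Omega_X$, and put $\bM:=\mathcal E\otimes\vartheta^{-1}$. Then $\det\bM$ is trivial, and we have
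\[
0\to\vartheta\to F^*\bM\to\vartheta^{-1}\to0.
\]

Let $\eta\in H^0(\mathcal E)$ be non-zero. Near a point with local parameter $t$, write $\eta=(a^3+b^3t)\,dt$. If $a$ and $b$ both vanish there, then $\eta$ has a zero of order at least three. Otherwise its order is at most one. So when its zeros are simple, $\eta$ is a nowhere vanishing section of $\mathcal E$, and gives
\[
0\to\vartheta^{-1}\to\bM\to\vartheta\to0.
\]
These two sequences form a uniformizing datum of level one. If $X$ has $3$-rank $g-1$, its defect is one by Lemma \ref{defect three}. By Lemma \ref{rho}, Proposition \ref{criterion} applies.

(3) For $g=2$ a regular form has no zero of order three. In general, the curves of $3$-rank $g-1$ form a non-empty locus of pure dimension $3g-4$ \cite[Theorem 2.3]{FvdG}. It suffices to show that the curves on which a non-zero section of $\mathcal E$ has a zero lie in a closed set of dimension at most $3g-5$.

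Consider the stack of tuples $(X,x,M,\B,v)$ of the following kind. Here $x$ is a point of $X$, $M$ has rank two and trivial determinant in $\mathrm{Pic}$, $\B\subseteq F^*M$ is a line subbundle with $\kappa$ an isomorphism, and $v$ is a fibrewise non-zero section of
\[
\mathcal W:=M\otimes(F^*M/\B)^{-1}(-x).
\]
It is of finite type, since the line subbundles of $F^*M$, and hence of $M$, have degree bounded above. By (2) its image in $M_g$ contains the curves in question.

As in Proposition \ref{tangent}, in any first order deformation $X$, $F^*M$ and $\B$ are constant. The deformations which fix $x$ have codimension at most one. They form a quotient of $\mathbb H^1$ of the complex
\[
\End^0M\to\mathcal W,\qquad y\mapsto yv,
\]
placed in degrees $0$ and $1$. By Lemma \ref{rho} we have $H^0(\End^0M)=0$, so $\mathbb H^0=0$. The map is generically surjective, so $\mathbb H^2=0$. As $\chi(\mathcal W)=-2$, we get $\dim\mathbb H^1=3g-5$. The class of $v\in H^0(\mathcal W)$ in $\mathbb H^1$ is non-zero, and it gives the trivial deformation, by the automorphism $1+\varepsilon$ of $M$. So the whole deformation space has dimension at most $3g-5$, and we conclude by Lemma \ref{stack lemma}.
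\end{proof}

\appendix
\section{A dimension estimate}
The stacks above can have non-reduced automorphism groups, so we include the proof of the estimate we used.

\begin{lem}\label{stack lemma}
Let $\mathcal Y$ be an algebraic stack of finite type over $k$. For $y\in\mathcal Y(k)$, let $T_y$ be the space of isomorphism classes of deformations of $y$ over $k[\varepsilon]$. If $\dim T_y\leq n$ for all $y$, then the closure of the image of any morphism from $\mathcal Y$ to a $k$-scheme of finite type has dimension at most $n$.
\end{lem}
\begin{proof}
Choose a scheme $S$, a smooth map $S\to\mathcal Y$ and a point $s$ above $y$. The fibre $S_y$ is smooth, and its tangent space at the corresponding point maps onto $K:=\ker(T_sS\to T_y)$. Choose functions vanishing at $s$ whose differentials restrict to a basis of $K^\vee$. Their pullbacks to $S_y$ have independent differentials. By the Jacobian criterion, their zero scheme $S'$ is smooth over $\mathcal Y$ near $s$.

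Since $T_sS'\cap K=0$, we have $\dim_sS'\leq n$. After shrinking, $S'$ has dimension at most $n$, and its image is an open neighbourhood of $y$. Finitely many such images cover $\mathcal Y$.
\end{proof}

\end{document}
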